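\documentclass[12pt,leqno]{article}

\usepackage{palatino}
\usepackage[mathcal]{euler}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\g}{\boldsymbol{\mathfrak{g}}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Divisors and Algebraic Families of Harish-Chandra Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bernstein, Higson and Subag classified four classes of generically irreducible families of Harish-Chandra modules for the contraction family of $SL(2,\mathbb R)$ over the projective line. In this paper we give a short, self-contained proof of their theorem by viewing each family as a lattice in its space of rational sections. In all four classes, existence and uniqueness both reduce to the fact that an effective divisor of degree two has exactly one subdivisor of degree zero and exactly one of degree two.
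\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the proof of the classification theorem that concludes the work of Bernstein, Higson and Subag on algebraic families of Harish-Chandra pairs \cite{BHS1}. We shall describe all the generically irreducible families by one inequality between divisors, and then read the theorem off from it.

The theorem concerns a family of Lie algebras over $\mathbb{CP}^1$ whose general fiber is $\mathfrak{sl}(2,\mathbb C)$, and which contracts at $0$ and $\infty$. The proof in \cite[Section 4]{BHS1} determines the form of the Casimir invariant from a subsheaf of the sheaf of enveloping algebras. It finds the possible weights by passing to an irreducible fiber and quoting the classification of individual Harish-Chandra modules. It then trivializes the weight sheaves over the affine line, writes the action in terms of two sequences of polynomials, and estimates their degrees. Uniqueness comes from a normalization of these polynomials, and existence from separate constructions with and without an extreme weight. We know of no other proof, although Subag carried out a parallel analysis for the deformation family in \cite[Section 6.2]{Subag19}.

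Our argument has two steps.

First we shall list the possible spaces of rational sections, which are modules over $\mathfrak{sl}(2,\mathbb C(z))$. No geometry enters at this stage, so one formula covers every case.

Secondly we shall recover a family from its space of rational sections by choosing one divisor for each weight. Stability under the action says that certain divisors $D_n$, formed from successive differences, satisfy
\[
0\le D_n\le Z_n ,
\]
where $Z_n$ is an explicit divisor of degree two. The four classes require each $D_n$ to have degree zero or two, and this leaves exactly one choice.

Thus the Casimir sheaf, the passage to fibers and the polynomial estimates are not needed, and existence is not proved apart from uniqueness. The same inequality also classifies the families outside the four classes, which is said in \cite{BHS1} to be possible but is not carried out there.

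Both steps rest on known ideas. The first is the classical argument with raising and lowering operators \cite{Bargmann47,HoweTan92}, which we shall give in full. Bernstein, Higson and Subag themselves observed in \cite[Section 3.4]{BHS2} that it applies over $\mathbb C(z)$ and determines families up to \emph{rational} isomorphism. As for the second, the description of stable lattices by inequalities between valuations is familiar from Plesken's work on graduated orders \cite{Plesken83}; see also \cite{EHNSS21}, and \cite{Won16} for a related description of graded modules over generalized Weyl algebras. Realizations of the contraction family inside the constant family appear in \cite{Subag24}. Our contribution is to use these ideas to prove the classification over $\mathbb{CP}^1$.

Section~\ref{sec-families} fixes the definitions, and Section~\ref{sec-classification} contains the whole proof.

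\section{Algebraic families}
\label{sec-families}

In this section we shall recall the objects to be classified. We write $O$ for the structure sheaf of $\mathbb{CP}^1$, $L=\mathbb C(z)$ for its field of rational functions, and $\Bbbk$ for an algebraic closure of $L$.

\subsection{Divisors}

For a divisor $E$ on $\mathbb{CP}^1$, let $O(E)$ be the sheaf of rational functions $\varphi$ that locally satisfy $\dv \varphi+E\ge 0$. It is invertible, of degree $\deg E$. Every invertible sheaf embeds in the constant sheaf $L$, and every invertible subsheaf of $L$ is $O(E)$ for a unique $E$; see \cite[Section II.6]{Hartshorne77}. For $\varphi\in L^\times$ we have
\[
\varphi\cdot O(E)\cdot O(E')=O(E+E'-\dv\varphi)
\quad\text{and}\quad \deg(\dv\varphi)=0 .
\]
Finally, $O(E)\subseteq O(E')$ if and only if $E\le E'$.

\subsection{The contraction family}

Let $e,h,f$ be the standard basis of $\mathfrak{sl}(2,\mathbb C)$. The contraction family $\g$ is the sheaf of sections of the bundle of subalgebras of $\mathfrak{sl}(2,\mathbb C)\times\mathfrak{sl}(2,\mathbb C)$ whose fiber over $[\alpha:\beta]$ is spanned by $(\alpha e,\beta e)$, $(h,h)$ and $(\beta f,\alpha f)$. With $z=\alpha/\beta$, the rational sections
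\[
X=(ze,e),\qquad H=(h,h),\qquad Y=(z^{-1}f,f)
\]
satisfy $[H,X]=2X$, $[H,Y]=-2Y$ and $[X,Y]=H$. So they identify the Lie algebra of rational sections with $\mathfrak{sl}(2,L)$, and
\begin{equation}
\label{eq-g}
\g=O(-[\infty])\,X\;\oplus\; O\,H\;\oplus\; O(-[0])\,Y .
\end{equation}
The family of groups $\K$ is constant with fiber $\mathbb C^\times$. It has Lie algebra $O\,H$, and it acts on the three summands with weights $2$, $0$ and $-2$. The \emph{Casimir section} is the usual central element
\[
C=H^2+2H+4YX=H^2-2H+4XY
\]
in the enveloping algebra of $\mathfrak{sl}(2,L)$.

\subsection{Families of modules}

An action of $\K$ is a grading by $\mathbb Z$, so the definitions of \cite{BHS1} take the following form.

\begin{defn}
A \emph{quasi-admissible $(\g,\K)$-module} is a direct sum $\F=\bigoplus_{n\in\mathbb Z}\F_n$ of locally free $O$-modules of finite rank, with an $O$-linear action of $\g$ in which $H$ acts on $\F_n$ as $n$. Its \emph{weights} are the $n$ for which $\F_n\ne0$.
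\end{defn}

The rational sections of $\F$ form a \emph{weight module} $V$, by which we mean an $\mathfrak{sl}(2,L)$-module that is a direct sum of finite-dimensional $H$-eigenspaces $V_n$, $n\in\mathbb Z$. A weight module $V$ is \emph{absolutely irreducible} if $\Bbbk\otimes_LV$ is irreducible over $\mathfrak{sl}(2,\Bbbk)$.

\begin{defn}
The module $\F$ is \emph{generically irreducible} if its module of rational sections is absolutely irreducible.
\end{defn}

From now on a \emph{family} will mean a generically irreducible quasi-admissible $(\g,\K)$-module. We shall classify families up to isomorphism and the action of the Picard group. That is, we shall call $\F$ and $\F'$ \emph{equivalent} if $\F'\cong O(E)\otimes_O\F$ for some divisor $E$.

\section{The classification}
\label{sec-classification}

In this section we shall prove one lemma for each of the two steps, and then deduce the theorem.

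\subsection{Modules over the field of rational functions}

Given $c\in L$, put
\[
p_n=\tfrac14\bigl(c-n(n+2)\bigr)\qquad(n\in\mathbb Z).
\]
Make $\mathbb Z$ into a graph by joining $n$ to $n+2$ whenever $p_n\neq0$, and call the connected components \emph{$c$-strings}. For a $c$-string $W$, let $V(c,W)$ be the $L$-vector space with basis $\{v_n\}_{n\in W}$ and operators
\[
Hv_n=nv_n,\qquad Xv_n=v_{n+2},\qquad Yv_n=p_{n-2}v_{n-2}\qquad (n\in W),
\]
where $v_m=0$ for $m\notin W$.

\begin{lemma}
Up to isomorphism, the absolutely irreducible weight modules are precisely the $V(c,W)$. The Casimir section acts on $V(c,W)$ as $c$.
\end{lemma}

\begin{proof}
In $V=V(c,W)$ we have
\begin{equation}
\label{eq-products}
YX=p_n\quad\text{and}\quad XY=p_{n-2}\quad\text{on $V_n$}.
\end{equation}
This holds at the ends of $W$ too, since the relevant coefficient vanishes there. As $p_{n-2}-p_n=n$, we obtain a module, and $C=c$ on it. A nonzero submodule of $\Bbbk\otimes_L V$ is $H$-stable, so it contains some $v_n$. It then contains the neighboring basis vectors, and hence all of them.

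Conversely, let $V$ be absolutely irreducible. The central element $C$ has an eigenvalue $c$ on some weight space of $\Bbbk\otimes_LV$, so it acts as $c$ everywhere, and $c\in L$ because $C$ preserves $V$. Hence \eqref{eq-products} holds. It follows that for any nonzero weight vector $v$, the vectors $X^iv$ and $Y^iv$ $(i\ge0)$ span a submodule, which must be $V$. So the weights form a progression $W$ of step two, and for every $n\in W$,
\[
\dim V_n=1,\qquad V_{n+2}=XV_n,\qquad V_{n-2}=YV_n .
\]
By \eqref{eq-products}, for $n\in W$ we therefore have $n+2\in W$ exactly when $p_n\ne0$, and $n-2\in W$ exactly when $p_{n-2}\neq0$. Thus $W$ is a $c$-string. Starting from one weight and moving in both directions, choose basis vectors with $Xv_n=v_{n+2}$. Then \eqref{eq-products} gives $Yv_n=p_{n-2}v_{n-2}$.
\end{proof}

To list the strings, fix a parity. If $c$ is not of the form $m(m+2)$ with $m$ of that parity, then the whole parity class is a string. Otherwise, replacing $m$ by $-m-2$ if necessary, we may take $m\ge-1$. The coefficient $p_n$ then vanishes just for $n=m$ and $n=-m-2$. So the class breaks into the strings $n\geq m+2$ and $n\le -m-2$ and, if $m\ge0$, the string $|n|\le m$. Table~\ref{tab-strings} records the outcome.

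\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|}
\hline
{\bf Weights $W$} & {\bf Condition on $c$}\\
\hline
$2\mathbb Z$ & $c\ne m(m+2)$ for all even $m$\\
\hline
$2\mathbb Z+1$ & $c\ne m(m+2)$ for all odd $m$\\
\hline
$\ell,\ \ell+2,\ \ell+4,\dots\quad(\ell\ge1)$ & $c=\ell^2-2|\ell|$\\
\hline
$\ell,\ \ell-2,\ \ell-4,\dots\quad(\ell\le-1)$ & $c=\ell^2-2|\ell|$\\
\hline
$m,\ m-2,\dots,-m\quad(m\ge0)$ & $c=m^2+2m$\\
\hline
\end{tabular}
\end{center}
\caption{All pairs $(c,W)$ for which $W$ is a $c$-string.}
\label{tab-strings}
\end{table}

\subsection{Families as lattices}

Fix $c\in L$ and a $c$-string $W$. Whenever $n$ and $n+2$ both lie in $W$, define
\[
Z_n=\dv p_n+[0]+[\infty] .
\]
This is a divisor of degree two.

\begin{lemma}
The equivalence classes of families whose module of rational sections is isomorphic to $V(c,W)$ correspond bijectively to the sequences of divisors $D_n$ such that
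\begin{equation}
\label{eq-main}
0\le D_n\le Z_n\qquad(n,\,n+2\in W).
\end{equation}
Under this correspondence, $\deg D_n=1+\deg\F_{n+2}-\deg\F_n$.
\end{lemma}

\begin{proof}
A locally free sheaf embeds in the constant sheaf of its rational sections. So the families in question are, up to isomorphism, the $\g$-stable subsheaves of $V(c,W)$ of the form
\[
\F=\bigoplus_{n\in W}O(E_n)\,v_n .
\]
By \eqref{eq-g} and the formulas $Xv_n=v_{n+2}$ and $Yv_{n+2}=p_nv_n$, stability means that
\[
E_n-[\infty]\le E_{n+2}\quad\text{and}\quad E_{n+2}-[0]-\dv p_n\le E_n
\]
whenever $n,n+2\in W$. This is \eqref{eq-main} for
\[
D_n=E_{n+2}-E_n+[\infty],
\]
which has the stated degree.

Every sequence $(D_n)$ arises from a sequence $(E_n)$, unique up to adding one divisor $E$ to all its terms, that is, up to tensoring $\F$ with $O(E)$. Finally, isomorphic families have the same $D_n$. Indeed an isomorphism extends to an automorphism of $V(c,W)$. This commutes with $H$ and $X$, so it is a scalar $\varphi\in L^\times$, and it subtracts $\dv\varphi$ from every $E_n$.
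\end{proof}

\subsection{The four classes}

Each of the classes in \cite{BHS1} is defined by prescribing the difference $\deg\F_{n+2}-\deg\F_n$ whenever $n$ and $n+2$ are both weights. The prescribed values are as follows:
\begin{itemize}
\item[$\mathrm I_k$.] $-1$ for $n\ge k$, and $+1$ for $n<k$.
\item[$\mathrm{II}_k$.] $+1$ for $n\ge k$, and $-1$ for $n<k$.
\item[$\mathrm{III}$.] $+1$ for all $n$.
\item[$\mathrm{IV}$.] $-1$ for all $n$.
\end{itemize}
In the classes $\mathrm I_k$ and $\mathrm{II}_k$ the integer $k$ is required to be a weight, so for these only sets of weights containing $k$ are considered.

\begin{theorem}[Bernstein, Higson and Subag]
In each of the classes $\mathrm I$--$\mathrm{IV}$, the generically irreducible quasi-admissible $(\g,\K)$-modules are classified as follows, up to isomorphism and the action of the Picard group.
\begin{enumerate}[\rm (i)]
\item The set of weights $W$ appears in Table~\textup{\ref{tab-strings}}, and the Casimir section acts as a function
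\begin{equation}
\label{eq-laurent}
c=c_1z+c_0+c_{-1}z^{-1}\qquad(c_1,c_0,c_{-1}\in\mathbb C).
\end{equation}
This holds for modules outside the four classes as well.
\item If $W$ is a set in the table with a highest or lowest weight, then $c$ is the constant shown there, and the class contains exactly one module with weights $W$.
\item If $W$ is $2\mathbb Z$ or $2\mathbb Z+1$, then $c$ is not any of the constants $m(m+2)$ with $m\in W$. For every other function \eqref{eq-laurent}, the class contains exactly one module with weights $W$ on which the Casimir section acts as that function.
\end{enumerate}
\end{theorem}

\begin{proof}
By the two lemmas, equivalence classes of families correspond to pairs $(c,W)$ from the table together with solutions of \eqref{eq-main}. If $W$ has one element, then $c=0$ and there is nothing to choose. Otherwise, solutions exist exactly when the divisors $Z_n$ are effective. Since $4p_n-c$ is constant, this says that $c$ has at most simple poles at $0$ and $\infty$ and no other poles, which is \eqref{eq-laurent}.

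Now fix such a pair $(c,W)$. Membership in a given class prescribes, for each $n$, either $\deg D_n=0$ or $\deg D_n=2$. As $Z_n$ is effective of degree two, \eqref{eq-main} has exactly one solution of each kind, namely $D_n=0$ and $D_n=Z_n$.
\end{proof}

The following remarks are not needed for the proof.

\begin{remark}
The argument applies unchanged to any prescribed sequence of differences $\pm1$. Moreover an invertible sheaf of degree zero on $\mathbb{CP}^1$ is trivial, so equivalent families with the same degrees are isomorphic. This recovers the theorem on varying degrees in \cite[Section 4]{BHS1}.

By \eqref{eq-main}, the only other possible difference is $0$. In that case $D_n$ is one of the points of $Z_n$, that is, a zero of
\[
c_1\alpha^2+\bigl(c_0-n(n+2)\bigr)\alpha\beta+c_{-1}\beta^2 .
\]
So an arbitrary family is specified by its weights, its Casimir function, its degrees, and a free choice of one such zero for each pair of consecutive weights with equal degrees.
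\end{remark}

\begin{remark}
We have used the formal definition of generic irreducibility from \cite{BHS1}. It agrees with the informal one given there, that all but countably many fibers are irreducible, because the first lemma holds equally well with $\mathbb C$ in place of $L$.

Indeed, if $x\in\mathbb C^\times$ avoids the supports of all the $E_n$ and $Z_n$, then the fiber of a family at $x$ is the irreducible module $V(c(x),W)$. Conversely, suppose that a quasi-admissible module has an irreducible fiber at some $x\in\mathbb C^\times$. Then the weights of that fiber have multiplicity one and form a progression of step two, with $X$ and $Y$ nonzero between consecutive weights. These properties pass to the module of rational sections, and they imply that it is absolutely irreducible.
\end{remark}

\begin{thebibliography}{EHNSS21}

\bibitem[Bar47]{Bargmann47}
V.~Bargmann.
Irreducible unitary representations of the Lorentz group.
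\emph{Ann. of Math. (2)}, 48:568--640, 1947.

\bibitem[BHS16]{BHS1}
J.~Bernstein, N.~Higson, and E.~Subag.
Algebraic families of Harish-Chandra pairs.
arXiv:1610.03435, 2016.

\bibitem[BHS17]{BHS2}
J.~Bernstein, N.~Higson, and E.~Subag.
Contractions of representations and algebraic families of Harish-Chandra modules.
arXiv:1703.04028, 2017.

\bibitem[EHNSS21]{EHNSS21}
Y.~El Maazouz, M.~A. Hahn, G.~Nebe, M.~Stanojkovski, and B.~Sturmfels.
Orders and polytropes: matrix algebras from valuations.
arXiv:2107.00503, 2021.

\bibitem[Har77]{Hartshorne77}
R.~Hartshorne.
\emph{Algebraic Geometry}.
Graduate Texts in Mathematics 52. Springer, 1977.

\bibitem[HT92]{HoweTan92}
R.~Howe and E.-C. Tan.
\emph{Non-Abelian Harmonic Analysis: Applications of $SL(2,\mathbb R)$}.
Universitext. Springer, 1992.

\bibitem[Ple83]{Plesken83}
W.~Plesken.
\emph{Group Rings of Finite Groups over $p$-adic Integers}.
Lecture Notes in Mathematics 1026. Springer, 1983.

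\bibitem[Sub19]{Subag19}
E.~Subag.
The algebraic Mackey-Higson bijections.
\emph{J. Lie Theory}, 29:473--492, 2019. Section numbers refer to arXiv:1706.05616.

\bibitem[Sub24]{Subag24}
E.~Subag.
Extensions of the constant family of Harish-Chandra pairs of $SL_2(\mathbb R)$.
arXiv:2411.00228, 2024.

\bibitem[Won16]{Won16}
R.~Won.
The Picard group of the graded module category of a generalized Weyl algebra.
arXiv:1606.07799, 2016.

\end{thebibliography}

\end{document}
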